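\documentclass[11pt]{amsart}
\usepackage[top=1.4in, bottom=1.4in, left=1.5in, right=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ult}{\operatorname{Ult}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\chang}{\twoheadrightarrow}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title[The higher Chang conjecture without cardinal arithmetic]{Lower consistency bounds for the higher Chang conjecture without cardinal arithmetic}
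\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show in ZFC that $(\omega_3,\omega_2)\chang(\omega_2,\omega_1)$ yields an inner model with $o(\kappa)\ge\kappa^{+\omega+1}$. The previous lower bounds were a weak repeat point and, under the Continuum Hypothesis, $o(\kappa)=\kappa^{+\omega}$.
\end{abstract}

\maketitle

\section{Introduction}

Chang's conjecture began in model theory, as a L\"owenheim--Skolem property for two cardinals at once.

\begin{definition}
We write $(\lambda,\kappa)\chang(\lambda',\kappa')$ iff every structure on $\lambda$ in a countable language has an elementary substructure $X$ with $|X|=\lambda'$ and $|X\cap\kappa|=\kappa'$.
\end{definition}

The original instance $(\omega_2,\omega_1)\chang(\omega_1,\omega)$ is equiconsistent with an $\omega_1$-Erd\H{o}s cardinal, by work of Silver and Donder (see \cite{DJK}). Our subject is the next instance, $(\omega_3,\omega_2)\chang(\omega_2,\omega_1)$. It can be forced from a huge cardinal by Kunen's method (see \cite{Kunen}, \cite{Foreman}), and its exact strength is unknown. Two lower bounds are recorded in Problem 2 of \cite{AIM}, and to our knowledge neither has been improved. The first is from \cite{Schindler}.

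\begin{theorem}[Schindler]\label{thm_Schindler}
Assume $(\omega_3,\omega_2)\chang(\omega_2,\omega_1)$ and CH. Then there is an inner model with $o(\kappa)=\kappa^{+\omega}$.
\end{theorem}

The strategy is to compare the core model with its version in a Chang substructure. Some extender gets used over and over in this comparison, and if it is short then it can be read off from $\omega$-sequences of indiscernibles. The role of CH is to put those sequences into the substructure. That is hopeless if, say, $2^\omega>\omega_2$, and the bound obtained in \cite{Cox11} without CH is much smaller.

\begin{theorem}[Cox]\label{thm_Cox}
Assume $(\omega_3,\omega_2)\chang(\omega_2,\omega_1)$. Then there is an inner model with a weak repeat point.
\end{theorem}

Weak repeat points occur below $o(\kappa)=\kappa^{++}$. This leaves the problem of whether Theorem \ref{thm_Schindler} is true without CH, and indeed whether one needs anything beyond a sequence of measures. Our main result settles this. It improves both theorems, and is new under CH as well.

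\begin{theorem}\label{thm_Main}
Assume $(\omega_3,\omega_2)\chang(\omega_2,\omega_1)$. Then there is an inner model with $o(\kappa)\ge\kappa^{+\omega+1}$. In fact, if $0^\P$ does not exist and $K$ is the core model, then
\[
\{\kappa<\omega_3 \mid K\models o(\kappa)\ge\kappa^{+\omega+1}\}\text{ is stationary in }\omega_3.
\]
\end{theorem}

Problem 2 of \cite{AIM} asks whether one can get a Woodin cardinal. We do not answer that question.

The proof applies to gaps other than $\omega_3$, provided the substructures satisfy a covering condition which is automatic in Theorem \ref{thm_Main}. The terms in the next theorem are explained in Definition \ref{def_Chang}.

\begin{theorem}\label{thm_General}
Suppose $\lambda\ge\omega_3$ is regular and there are stationarily many covering Chang structures at $\lambda$. Then there is an inner model with $o(\kappa)\ge\kappa^{+\omega+1}$.
\end{theorem}

\begin{theorem}\label{thm_Alephn}
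Let $3\le n<\omega$ and let $\chi$ be a large regular cardinal. Suppose that for stationarily many $X\prec H_\chi$:
\begin{enumerate}
\item $|X\cap\omega_n|=\omega_2$ and $|X\cap\omega_{n-1}|=\omega_1$; and
\item $\sup(X\cap\omega_m)$ has uncountable cofinality whenever $1\le m<n$.
\end{enumerate}
Then there is an inner model with $o(\kappa)\ge\kappa^{+\omega+1}$.
\end{theorem}

Our starting point is the work of Adolf, Cox and Welch on mutual stationarity \cite{ACW}. They exploit the fact that the true cofinalities of the successor cardinals of a collapsed core model are dictated by weak covering. These cofinalities constrain the iteration which produces that model, and in particular its threads of critical points, even though the substructure is not countably closed. In \cite{ACW} a change of cofinality forces a long thread or a long extender to appear. Here the thread is given, and we use the cofinalities to see into it. Because they are uncountable, countably many objects from different stages of the thread are captured by one function of the collapsed model (Lemma \ref{lem_Capture}). With that function as a parameter, the substructure can pick the indiscernibles out of any countable set which covers them.

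The recovery of an extender from $\omega$-sequences of indiscernibles, by induction through the cardinals $\kappa^{+n}$, goes back to Gitik; see \cite{GM}, and see \cite{Mitchell} for lengths up to $\kappa^{+\omega+1}$. Those arguments take place in models which contain the relevant $\omega$-sequences from the outset. What we add is a way to do without that.

\section{Preliminaries}

\subsection{Inner model theory}

If $0^\P$ exists then there is an inner model with a strong cardinal. So we assume from now on that it does not. Premice and the core model $K$ are those of Chapter 8 of \cite{Zeman}, as in \cite{ACW} and \cite{Cox09}. An extender with index $\nu$ has length $\nu$, and $o^M(\kappa)$ is the place where the next total extender on $\kappa$ would be indexed in $M$. By $M|\alpha$ we mean the level $\alpha$ of $M$ without its top extender. Iterations are linear, and we use the following standard properties.

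\begin{fact}\label{fact_It}
Consider a normal iteration of a mouse, with models $N_\eta$, maps $\pi_{\eta\zeta}$, extenders $E_\eta$, critical points $\kappa_\eta$ and indices $\nu_\eta$.
\begin{enumerate}[(a)]
\item If $\eta<\zeta$ then $\nu_\eta<\kappa_\zeta$ and $o^{N_\zeta}(\kappa_\eta)=\nu_\eta$, and $N_\eta$ agrees with $N_\zeta$ below $\nu_\eta$.
\item If there is no truncation at $\eta$, then $o^{N_\eta}(\alpha)<\kappa_\eta$ for all $\alpha<\kappa_\eta$.
\item There are finitely many truncations. If there is at least one and the length is a limit, then the $n$ with $\rho_{n+1}(N_\eta)\le\kappa_\eta<\rho_n(N_\eta)$ is the same for all large $\eta$.
\item If $\varphi$ is a $\Sigma^*$-preserving map from $N_0$ into a mouse, then the iteration can be copied along $\varphi$, and every copy map agrees with $\varphi$ on $N_0|\nu_0$.
\end{enumerate}
\end{fact}

\begin{theorem}[Jensen; see Chapter 8 of \cite{Zeman}]\label{thm_Jensen}\
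\begin{enumerate}[(a)]
\item If $\tau>\omega_2$ is a successor cardinal of $K$, then $\cof(\tau)\ge|\tau|$.
\item Every elementary embedding of $K$ into a transitive class is the map of a normal iteration of $K$.
\end{enumerate}
\end{theorem}

If $X\prec H_\lambda$, or if $X\cap H_\lambda\prec H_\lambda$ and $\lambda$ is understood, then $K_X$ is the transitive collapse of $X\cap K|\lambda$. We quote the next theorem in the form in which \cite{ACW} uses it.

\begin{theorem}[Cox \cite{Cox09}, Lemma 44]\label{thm_Cover}
Let $\lambda$ be an uncountable cardinal. Consider a stationary set of $X\prec H_\lambda$ such that $X\cap\lambda$ contains all of its limit points of cofinality $\omega$ below $\lambda$. For all but nonstationarily many of these $X$, the following hold in the coiteration of $K$ with $K_X$:
\begin{itemize}
\item $K_X$ does not move;
\item by stage 1, $K$ is truncated to a mouse whose size is at most that of the critical point of the uncollapsing map of $X$.
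\end{itemize}
\end{theorem}

Since the $K$ side truncates, $K_X$ is then an initial segment of its last model.

\subsection{Facts about Chang structures}

Let $\lambda\ge\omega_3$ be regular and let $\chi>2^\lambda$ be regular. All substructures of $H_\chi$ are taken to have $K|\lambda$ as an element.

\begin{definition}\label{def_Chang}
$X\prec H_\chi$ is a \emph{Chang structure at $\lambda$} iff $\omega_1\subseteq X$, $X\cap\omega_2\in\omega_2$ and $\otp(X\cap\lambda)=\omega_2$. It is \emph{covering} iff every countable subset of $X\cap\lambda$ is contained in a countable element of $X$.
\end{definition}

\begin{lemma}\label{lem_Covering}
Let $X$ be a covering Chang structure at $\lambda$ and let $\sigma:H\to X$ invert the transitive collapse.
\begin{enumerate}[(a)]
\item Every countable subset of $K_X$ is contained in some $Y\subseteq K_X$ which belongs to $H$ and is countable there.
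\item $X\cap\lambda$ contains its limit points of cofinality $\omega$.
\item Every successor cardinal of $K_X$ above $X\cap\omega_2$ has uncountable cofinality in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use a bijection in $X$ between $K|\lambda$ and $\lambda$. For (b), note that the closure of a countable set of ordinals in $X$ is a countable element of $X$, hence a subset of $X$. If $\tau$ were a counterexample to (c), then by (a) it would have cofinality $\omega$ in $H$. Then $\sigma(\tau)$ would contradict Theorem \ref{thm_Jensen}(a).
\end{proof}

The following is well known; the main point is due to Shelah (see \cite{FM}).

\begin{lemma}\label{lem_Automatic}
Every Chang structure at $\omega_3$ is covering. If $(\omega_3,\omega_2)\chang(\omega_2,\omega_1)$ holds then there are stationarily many of them.
\end{lemma}

\begin{proof}
Let $H$ be the transitive collapse of a Chang structure $X$ at $\omega_3$, and let $\delta=X\cap\omega_2$. Then $\delta=\omega_2^H$ and $\omega_2=\omega_3^H$. Fix in $H$ a sequence $\langle A_\alpha\mid\alpha<\omega_2\rangle$ of unbounded subsets of $\delta$ with bounded pairwise intersections. Since $\delta$ is regular in $H$, for each $\beta<\omega_2$ the sets $A_\alpha$ with $\alpha<\beta$ have pairwise disjoint tails.

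Suppose $\cof(\delta)=\omega$. Write $\delta$ as an increasing union of countable sets $b_i$ for $i<\omega_1$. Each $A_\alpha$ has unbounded intersection with some $b_i$. So there are $i$ and $\beta$ such that this $i$ works for uncountably many $\alpha<\beta$. Then $b_i$ meets uncountably many disjoint sets, which is absurd. Thus $\cof(\delta)=\omega_1$. Ordinals below $\delta$ have size at most $\omega_1$ in $H$, and ordinals below $\omega_2$ have size at most $\delta$ in $H$. It follows that each countable subset of $\omega_2$ is contained in a set which is countable in $H$. So $X$ is covering.

Now assume Chang's conjecture, and fix an algebra on $H_\chi$ with Skolem functions. It has an elementary substructure $X_0$ with $|X_0\cap\omega_3|=\omega_2$ and $|X_0\cap\omega_2|=\omega_1$. Let $X$ be the hull of $X_0\cup\omega_1$. Then $\sup(X\cap\omega_2)=\sup(X_0\cap\omega_2)<\omega_2$. So $X\cap\omega_2\in\omega_2$, and every proper initial segment of $X\cap\omega_3$ has size at most $\omega_1$. Hence $X$ is a Chang structure at $\omega_3$.
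\end{proof}

\section{Proof of Theorem \ref{thm_Main}}\label{sec_Main}

Assume that $\lambda\ge\omega_3$ is regular and that there are stationarily many covering Chang structures at $\lambda$. Fix a club $C\subseteq\lambda$. We shall find $\kappa\in C$ such that $K\models o(\kappa)\ge\kappa^{+\omega+1}$. By Lemma \ref{lem_Automatic}, the case $\lambda=\omega_3$ is Theorem \ref{thm_Main}.

By Lemma \ref{lem_Covering}(b) we can fix a covering Chang structure $X$ such that $C\in X$ and the conclusion of Theorem \ref{thm_Cover} holds for $X\cap H_\lambda$. Let $\sigma:H\to X$ invert the transitive collapse. Note that $K_X\in H$ and that $K_X$ has height $\omega_2$. We use the notation of Fact \ref{fact_It} for the $K$ side of the coiteration with $K_X$. After the first truncation, the models $N_\eta$ with $\eta<\omega_2$ have size at most $\omega_1$. So the coiteration runs for $\omega_2$ steps.

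By Fodor's lemma there is a stationary set $S\subseteq\omega_2$ of ordinals of cofinality $\omega$ such that
\begin{equation*}
\pi_{\eta\zeta}(\kappa_\eta)=\kappa_\zeta\quad\text{and}\quad\pi_{\eta\zeta}(E_\eta)=E_\zeta\qquad\text{for all }\eta<\zeta\text{ in }S.
\end{equation*}
As usual, the second equation includes the case that both are top extenders. We arrange that $\kappa_{\min S}>X\cap\omega_2$, and that from stage $\min S$ on there are no truncations and the degree in Fact \ref{fact_It}(c) is constant. In particular, for $\eta\ge\min S$ the models $N_\eta$ and $K_X$ have the same subsets of $\kappa_\eta$, and $\nu_\eta=o^{K_X}(\kappa_\eta)$.

If $\theta\in S$ is a limit point of $S$, then $\kappa_\theta=\sup_{\eta<\theta}\kappa_\eta$. Since $\sigma^{-1}(C)$ is club in $\omega_2$, we can fix such a $\theta$ with $\sigma(\kappa_\theta)\in C$.

\begin{notation}
Let $\gamma=\kappa_\theta$, $\nu=\nu_\theta$ and $E=E_\theta$. Write $\gamma^{(\alpha)}$ for $(\gamma^{+\alpha})^{K_X}$, and let $Q=K_X|\gamma^{(\omega+1)}$. Let
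\[
T=\{\kappa_\eta\mid \min S\le\eta<\theta\text{ and }\pi_{\eta\theta}(\kappa_\eta)=\gamma\},\qquad
T^*=\{\kappa_\eta\mid\eta\in S\cap\theta\}.
\]
``For large $c$'' means for all relevant $c$ above some ordinal less than $\gamma$. For subsets of $\gamma$, and for functions and relations whose first coordinates lie in $\gamma$, we write $=^*$ and $\subseteq^*$ for equality and inclusion above some ordinal less than $\gamma$. Such an object is \emph{known} iff it is $=^*$ to an element of $H$.
\end{notation}

The thread $T$ is closed in $\gamma$, the set $T^*\subseteq T$ is cofinal in $\gamma$, and $\cof(\gamma)=\omega$. If $\nu\ge\gamma^{(\omega+1)}$ then $\sigma(\gamma)$ is the cardinal we are looking for. \textbf{So we assume toward a contradiction that}
\begin{equation}\label{eq_Short}
\nu<\gamma^{(\omega+1)}.
\end{equation}
We will use this to show that $E\in H$, and then show that $E\in H$ is impossible.

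Let $j:K_X|\gamma^{(1)}\to W$ be the ultrapower by $E$. For $c=\kappa_\eta\in T$, let $\pi_c=\pi_{\eta\theta}$, and let $j_c:K_X|(c^+)^{K_X}\to W_c$ be the ultrapower by the preimage of $E$ under $\pi_c$. If $c\in T^*$ then this preimage is the extender which is applied at stage $\eta$. Define $e_c:W_c\to W$ by
\[
e_c\big(j_c(f)(b)\big)=j(\pi_c(f))(\pi_c(b)).
\]
This map is $\Sigma_0$-preserving, so it is elementary from $W_c|j_c(c)$ to $W|j(\gamma)$. For $z\in\ran(e_c)$ we write $z_c$ for $e_c^{-1}(z)$.

\begin{observation}\label{obs_Maps}\
\begin{enumerate}[(a)]
\item $e_c$ is the identity on $c$, sends $c$ to $\gamma$, and agrees with $\pi_c$ on subsets of $K_X|c$. Each $z\in W$ is in $\ran(e_c)$ for large $c\in T$.
\item $Q=W|(\gamma^{+\omega+1})^W$. If $c\in T^*$ then $Q_c$ is an initial segment of $K_X$.
\item If $c\in T^*$, and $z\in Q$ and $A\subseteq K_X|\gamma$ are both in $\ran(e_c)$, then
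\[
z\in j(A)\iff z_c\in A.
\]
\end{enumerate}
\end{observation}

\begin{proof}
For (a), if $B\subseteq K_X|c$ then $e_c(B)=e_c(j_c(B)\cap K_X|c)=\pi_c(B)$. The last assertion holds because $N_\theta$ is a direct limit.

For (b), $N_{\theta+1}$ agrees with $W$ below $j(\gamma)$ and with $K_X$ below $\kappa_{\theta+1}$, with the same cardinals in each case. Both of these ordinals are inaccessible in $N_{\theta+1}$ and larger than $\gamma$. The same argument at a stage $\eta\in S$ shows, for $c=\kappa_\eta$, that $Q_c$ is an initial segment of $K_X|\kappa_{\eta+1}$.

In particular $\pi_{\eta+1,\theta}$ fixes $z_c$. So in (c) we have
\[
z\in j(A)\iff z_c\in j_c(A_c)=\pi_{\eta,\eta+1}(A_c)\iff z_c\in\pi_c(A_c)=A.\qedhere
\]
\end{proof}

The next lemma is our substitute for countable closure. The point is that $z$ appears in the enumeration $F$ before stage $c$.

\begin{lemma}\label{lem_Capture}
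Let $u\in Q$ be nonempty and of size at most $\gamma^{(k)}$ in $Q$, where $k<\omega$. Let $\mathcal W$ be a countable set of pairs $(c,z)$ with $c\in T$ and $z\in u\cap\ran(e_c)$. Then there is $F:\gamma\to u$ in $Q$ such that $z\in F[c]$ for all $(c,z)\in\mathcal W$ with $c$ large.
\end{lemma}

\begin{proof}
Let $f\in Q$ map $\gamma^{(k)}$ onto $u$. For large $c$ we have $f\in\ran(e_c)$, and then $\xi(z):=\min f^{-1}\{z\}$ is in $\ran(e_c)$ whenever $z$ is. Let $\mathcal W'$ consist of the pairs $(c,\xi(z))$ with $(c,z)\in\mathcal W$ and $c$ this large.

We argue by induction on $k$. If $k=0$ then $F=f$ works, since $\ran(e_c)\cap\gamma=c$. If $k>0$ then $\gamma^{(k)}$ has uncountable cofinality by Lemma \ref{lem_Covering}(c). So some $\beta<\gamma^{(k)}$ lies above all second coordinates of $\mathcal W'$. In $Q$ the ordinal $\beta$ has size at most $\gamma^{(k-1)}$. The induction hypothesis gives $F':\gamma\to\beta$ for $\mathcal W'$, and $F=f\circ F'$ works.
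\end{proof}

By Lemma \ref{lem_Covering}(a), fix $Y\subseteq\gamma$ which is countable in $H$ and such that $T^*\cap Y$ is cofinal in $\gamma$.

\begin{lemma}\label{lem_Thread}
$T\cap Y$ is known.
\end{lemma}

\begin{proof}
Let $c=\kappa_\eta$ and $c'=\kappa_\zeta$ be consecutive elements of $T$. We claim that
\begin{equation}\label{eq_Gap}
\text{for all }d<c'\text{ there is }h:c\to c\text{ in }K_X\text{ with }d<\pi_c(h)(c).
\end{equation}
Let $\pi=\pi_{\eta,\eta+1}$. An ordinal below $\pi(c)$ has the form $\pi(f)(b)$, where $f:[c]^m\to c$ is in $K_X$ and $b\in[\nu_\eta]^m$. Define
\[
h(\alpha)=\sup\{f(v)+1\mid v\in[o^{K_X}(\alpha)]^m\}.
\]
By Fact \ref{fact_It}(b) this maps $c$ into $c$, and $\pi(f)(b)<\pi(h)(c)$ because $o^{N_{\eta+1}}(c)=\nu_\eta$. At each stage strictly between $\eta$ and $\zeta$, the critical point is smaller than the current image of $c$. That image is regular, and it lies below $\rho_n$, where $n$ is the constant degree. So $\pi_{\eta+1,\zeta}$ maps $\pi(c)$ cofinally into $c'$. As $\pi_{\zeta\theta}$ is the identity below $c'$, this proves \eqref{eq_Gap}.

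For each $d\in Y\setminus T$ above $\min T$, let $c(d)=\max(T\cap d)$. By \eqref{eq_Gap} there is $h_d:\gamma\to\gamma$ in $\ran(e_{c(d)})$ with $h_d(c(d))>d$. Apply Lemma \ref{lem_Capture} to the pairs $(c(d),h_d)$, with $u={}^\gamma\gamma\cap Q$. Let $F$ be the result, and put
\[
B=\{d<\gamma\mid F(\alpha)(\beta)<d\text{ for all }\alpha,\beta<d\}\in K_X.
\]
A large $d\in Y\setminus T$ is not in $B$, because $h_d\in F[c(d)]$. A large $c\in T$ is in $B$, because $F\in\ran(e_c)$. So $T\cap Y=^*B\cap Y$.
\end{proof}

We next show that $H$ can define the assignment of indiscernibles $z\mapsto\langle z_c\rangle$ for bounded subsets $z$ of $\gamma^{(\omega)}$. Some care is needed, since $T\cap Y$ may have points at which an extender other than the preimage of $E$ is applied. For $k<\omega$ let $\PP_k$ be the power set of $\gamma^{(k)}$ in $Q$, and let
\[
D_k=\{c\in T\cap Y\mid(\PP_k)_c\subseteq K_X\}.
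\]
Then $D_0=T\cap Y$, and $T^*\cap Y\subseteq D_{k+1}\subseteq D_k$ by Observation \ref{obs_Maps}(b). Let $\RR_k$ be the set of all $(z,g)$ such that $z\in\PP_k$, $g\in H$ is a partial function from $Y$ to $K_X$, and
\[
g=^*\langle z_c\mid c\in D_k\rangle.
\]

\begin{lemma}\label{lem_Assign}
For all $k<\omega$ and $z\in\PP_k$, the sequence $\langle z_c\mid c\in D_k\rangle$ is known. Moreover $\langle\RR_k\mid k<\omega\rangle\in H$.
\end{lemma}

\begin{proof}
For $z\in\PP_0$ we have $z_c=z\cap c$. So by Lemma \ref{lem_Thread} the first assertion holds for $k=0$, and $\RR_0\in H$. Assume both statements for $k$. We prove the first for $k+1$, and we define $\RR_{k+1}$ from $\RR_k$ in $H$ by a formula which does not depend on $k$. The lemma then follows by recursion in $H$.

Write $\mu=\gamma^{(k+1)}$. Each ordinal $\xi<\mu$, and each $F:\gamma\to\mu$ in $Q$, is coded by an element of $\PP_k$ by means of a wellorder of $\gamma^{(k)}$. Decoding is absolute and commutes with $e_c$. So from $\RR_k$, the model $H$ can compute $\langle\xi_c\mid c\in D_k\rangle$ and $\langle F_c\mid c\in D_k\rangle$ up to $=^*$, uniformly in $\xi$ and $F$.

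\smallskip
\emph{Step 1: $\langle\mu_c\mid c\in D_k\rangle$ is known, and is definable from $\RR_k$ up to $=^*$.}
Let $Y'$ be any countable set of ordinals. Since $\cof(\mu)>\omega$, there is $\xi<\mu$ above $e_c(\beta)$ for all $c\in D_k$ and $\beta\in Y'\cap\mu_c$. Then
\[
Y'\cap\mu_c\subseteq\xi_c<\mu_c\quad\text{for large }c\in D_k.
\]
If we take $Y'\in H$ containing every $\mu_c$, then $\mu_c=\min(Y'\setminus\xi_c)$ for large $c$. So the sequence is known. Taking for $Y'$ the range of an arbitrary function on $D_k$ shows that $\langle\mu_c\rangle$ is the least upper bound of the sequences $\langle\xi_c\rangle$, $\xi<\mu$, under eventual domination. This defines it.

\smallskip
\emph{Step 2: a test for $z_c$.}
Let $z\in\PP_{k+1}$. Given $F:\gamma\to\mu$ in $Q$, consider the following condition on a pair $(c,x)$:
\begin{equation}\label{eq_Test}
x\subseteq\mu_c\quad\text{and}\quad F_c^{-1}[x]=F^{-1}[z]\cap c.
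\end{equation}
For each $F$, the pair $(c,z_c)$ satisfies \eqref{eq_Test} for large $c$. Conversely, let $Y'$ be any countable set. For each $c\in D_k$ with $z\in\ran(e_c)$, and each $x\in Y'$ with $x\subseteq\mu_c$ and $x\ne z_c$, choose $\beta\in x\mathbin{\triangle}z_c$. Apply Lemma \ref{lem_Capture} to the pairs $(c,e_c(\beta))$. For the resulting $F$, and large $c$, each of these $\beta$ is in $\ran(F_c)$. So for this $F$:
\begin{equation}\label{eq_Select}
\text{for large }c\in D_k\text{ and all }x\in Y',\quad x=z_c\iff(c,x)\text{ satisfies \eqref{eq_Test}}.
\end{equation}

Let $D^z=\{c\in D_k\mid z_c\text{ is defined and is in }K_X\}$. By Lemma \ref{lem_Covering}(a) we may take $Y'\in H$ containing $z_c$ for all $c\in D^z$. Then \eqref{eq_Select} and Step 1 show that $\langle z_c\mid c\in D^z\rangle$ is known.

Say that a partial function $g\in H$ from $Y$ to $K_X$ \emph{passes for $z$} iff $\dom(g)\subseteq^*D_k$ and, for every $F$, the pair $(c,g(c))$ satisfies \eqref{eq_Test} for large $c\in\dom(g)$. This is definable in $H$ from $\RR_k$. By \eqref{eq_Select} with $Y'=\ran(g)$,
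\[
g\text{ passes for }z\iff g\subseteq^*\langle z_c\mid c\in D^z\rangle.
\]

\smallskip
\emph{Step 3: the domain.}
Clearly $D_{k+1}\subseteq^*D^z$ for all $z\in\PP_{k+1}$. For each $c\in D_k\setminus D_{k+1}$ choose $w^c\in(\PP_{k+1})_c\setminus K_X$. Apply Lemma \ref{lem_Capture} to the pairs $(c,e_c(w^c))$ to get $G:\gamma\to\PP_{k+1}$. Let $z^*\in\PP_{k+1}$ code $\{(\alpha,\xi)\mid\xi\in G(\alpha)\}$. For large $c\in D_k\setminus D_{k+1}$, the set $w^c$ is a section of the relation coded by $z^*_c$, so $z_c^*\notin K_X$. Thus $D_{k+1}=^*D^{z^*}$.

It follows that $D_{k+1}$ is known, and hence so is $\langle z_c\mid c\in D_{k+1}\rangle$ for every $z\in\PP_{k+1}$. It also follows that, up to $=^*$, $D_{k+1}$ is the $\subseteq^*$-largest $D\in H$ such that for every $z\in\PP_{k+1}$ some function with domain $D$ passes for $z$. Finally, $(z,g)\in\RR_{k+1}$ iff $g$ passes for $z$ and $\dom(g)=^*D_{k+1}$. This is the promised definition.
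\end{proof}

\begin{lemma}\label{lem_In}
$E\in H$.
\end{lemma}

\begin{proof}
By \eqref{eq_Short} there is a surjection $a:\gamma^{(\omega)}\to[\nu]^{<\omega}$ in $Q$. Let $u$ be the power set of $K_X|\gamma$ in $K_X$, and let
\[
\mathcal E=\{(\xi,A)\in\gamma^{(\omega)}\times u\mid\langle a,\xi\rangle\in j(A)\}.
\]
It is enough to show that $\mathcal E\in H$. Indeed, $a(\xi)\in j(A)$ iff $(\xi,A')\in\mathcal E$, where $A'=\{\langle f,\alpha\rangle\in K_X|\gamma\mid f(\alpha)\in A\}$.

Lemma \ref{lem_Assign} does not apply to $a$, so we look for a sequence in $H$ which behaves enough like $\langle a_c\rangle$. Fix $Y'\subseteq K_X$, countable in $H$, which contains $a_c$ for all $c\in T^*\cap Y$ at which it is defined. Call $(c,x)\in D_k\times Y'$ \emph{$k$-good} iff
\begin{equation}\label{eq_Good}
\langle x,\beta\rangle\in A\iff\langle a,e_c(\beta)\rangle\in j(A)
\end{equation}
for all $\beta<\gamma^{(k)}_c$ and all $A\in u\cap\ran(e_c)$. Let $Z_k$ be the set of $k$-good pairs. By Observation \ref{obs_Maps}(c), for large $c\in T^*\cap Y$ the pair $(c,a_c)$ lies in every $Z_k$.

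For each $k$ and each $(c,x)\in(D_k\times Y')\setminus Z_k$, choose a set $A$ for which \eqref{eq_Good} fails. This gives countably many pairs $(c,A)$ altogether. Apply Lemma \ref{lem_Capture} to them once, obtaining $G:\gamma\to u$ in $Q$. For large $c$, in deciding whether $(c,x)$ is $k$-good it is then enough to consider the sets $G(\alpha)$ with $\alpha<c$, all of which are in $\ran(e_c)$. With $p$ the G\"odel pairing function, let
\[
t=\{p(\alpha,\xi)\mid\alpha<\gamma,\ \xi<\gamma^{(\omega)}\text{ and }\langle a,\xi\rangle\in j(G)(\alpha)\}.
\]
Then $t$ is a subset of $\gamma^{(\omega)}$ in $W$, so $t\in Q$. Let $t^k=t\cap\gamma^{(k)}\in\PP_k$. For large $c\in D_k$ and all $x\in Y'$, we have $(c,x)\in Z_k$ iff
\[
\forall\alpha<c\ \ \forall\beta<\gamma^{(k)}_c\ \ \big(\langle x,\beta\rangle\in G(\alpha)\iff p(\alpha,\beta)\in t^k_c\big).
\]
So $H$ can define $Z_k$ up to $=^*$, uniformly in $k$, from $Y'$, $G$, $t$ and $\langle\RR_k\mid k<\omega\rangle$.

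Working in $H$, choose sets $Z'_k=^*Z_k$ for $k<\omega$. Any finitely many of them have a common element with arbitrarily large first coordinate, and $\gamma$ has cofinality $\omega$ in $H$. So there is a sequence $\langle(c_n,x_n)\mid n<\omega\rangle\in H$ such that the $c_n$ increase to $\gamma$ and $(c_n,x_n)\in Z'_k$ for all $k\le n$. For each $k$, all but finitely many of these pairs are $k$-good. Hence for $\xi<\gamma^{(k)}$ and $A\in u$,
\[
(\xi,A)\in\mathcal E\iff\langle x_n,\xi_{c_n}\rangle\in A\text{ for all but finitely many }n.
\]
Since $\xi\in\PP_k$, the right side can be evaluated in $H$ using $\RR_k$. So $\mathcal E\in H$.
\end{proof}

The following lemma gives the contradiction. Its proof does not use \eqref{eq_Short}.

\begin{lemma}\label{lem_Out}
$E\notin H$.
\end{lemma}

\begin{proof}
Suppose $E\in H$. Let $\kappa=\sigma(\gamma)$ and $\tilde E=\sigma(E)$, so that $\tilde E$ is an extender over $K$ with critical point $\kappa$. In this proof, ultrapowers by $E$ and $\tilde E$ are formed with the functions that belong to the model in question. We first show:
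\begin{quote}
$(*)$ If $\alpha>\nu$ is a successor cardinal of $K_X$, and $R$ is the last model of a normal iteration of $K_X|\alpha$ whose indices all exceed $\nu$, then $\ult(R,E)$ is wellfounded.
\end{quote}
Copy the part of our iteration which starts at $N_\theta$ along the map $\pi_{\theta,\theta+1}:N_\theta\to N_{\theta+1}$. At a late enough stage, $K_X|\alpha$ is an element of the current model. The copy map at that stage restricts to an elementary embedding $\varphi$ of $K_X|\alpha$ into a mouse. By Fact \ref{fact_It}(d), $\varphi$ agrees with $\pi_{\theta,\theta+1}$ on the subsets of $\gamma$. Now copy the iteration leading to $R$ along $\varphi$. This gives an embedding $\psi$ of $R$ into a mouse, which again agrees with $\pi_{\theta,\theta+1}$ on the subsets of $\gamma$. So $E$ is derived from $\psi$, and $[b,f]\mapsto\psi(f)(b)$ embeds $\ult(R,E)$ into a wellfounded structure. This proves $(*)$.

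Since $H$ is transitive, $(*)$ holds in $H$. By elementarity it holds in $V$, for iterations in $H_\chi$, with $K|\lambda$, $\tilde E$ and $\sigma(\nu)$ in place of $K_X$, $E$ and $\nu$.

We claim that $\ult(K,\tilde E)$ is wellfounded. Suppose not, and let $\lambda'>\lambda$ be regular and large enough that $H_{\lambda'}$ has a sequence of functions witnessing this. Consider $Z\prec H_{\lambda'}$ of size $|\sigma(\nu)|$ which has this sequence as an element, includes $K|\sigma(\nu)\cup\{\sigma(\nu)\}$, and is internally approachable of length $\omega_1$. There are stationarily many such $Z$, and for each of them $Z\cap\lambda'$ contains its limit points of cofinality $\omega$. So we can choose one to which Theorem \ref{thm_Cover} applies. The collapses of the witnessing functions show that $\ult(K_Z,\tilde E)$ is illfounded.

On the other hand, $K_Z$ is an initial segment of a normal iterate of $K$. The indices of that iteration exceed $\sigma(\nu)$, because $K$ and $K_Z$ agree past $\sigma(\nu)$. They are bounded by the height of $K_Z$, which is less than $\lambda$. The $\kappa_\eta$ are cofinal in $\omega_2$, so $K_X$ has no largest cardinal and $\lambda$ is a limit cardinal of $K$. We can therefore regard the iteration as one of $K|\alpha$, where $\alpha<\lambda$ is a successor cardinal of $K$ above the height of $K_Z$. This contradicts the version of $(*)$ for $\tilde E$, and the claim follows.

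By Theorem \ref{thm_Jensen}(b), the ultrapower map $K\to\ult(K,\tilde E)$ comes from a normal iteration. Its first extender is a total extender of $K$ with critical point $\kappa$. So by Fact \ref{fact_It}(a),
\[
o^{\ult(K,\tilde E)}(\kappa)<o^K(\kappa).
\]
But $o^W(\gamma)=\nu=o^{K_X}(\gamma)$, and applying $\sigma$ shows that the two sides are equal.
\end{proof}

Lemmas \ref{lem_In} and \ref{lem_Out} refute \eqref{eq_Short}. So $\kappa=\sigma(\gamma)$ is an element of $C$ with $K\models o(\kappa)\ge\kappa^{+\omega+1}$, and Theorem \ref{thm_Main} is proved.

\section{Other Hypotheses}

Section \ref{sec_Main} was written for an arbitrary regular $\lambda\ge\omega_3$, and assumed only that the covering Chang structures at $\lambda$ are stationary. So it proves Theorem \ref{thm_General} too.

\begin{remark}
The covering condition cannot be left out of Theorem \ref{thm_General}. If $\lambda$ is a Ramsey cardinal, then the hull of $\omega_1$ together with $\omega_2$ many good indiscernibles is a Chang structure at $\lambda$. So there are stationarily many Chang structures at $\lambda$, and this is consistent with there being no inner model with a measurable cardinal.
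\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_Alephn}]
Let $X$ be as in the statement. By (2) with $m=1$ we have $\omega_1\subseteq X$, so $X\cap\omega_2$ is an ordinal, and it is less than $\omega_2$ by (1). Also by (1), the proper initial segments of $X\cap\omega_n$ have size at most $\omega_1$. So $X$ is a Chang structure at $\omega_n$, and $\sup(X\cap\omega_n)$ has uncountable cofinality as well.

We check by induction on $m\le n$ that every countable $y\subseteq X\cap\omega_m$ is contained in a countable element of $X$. This is trivial for $m=0$. For $m>0$ there is $\beta\in X\cap\omega_m$ with $y\subseteq\beta$. Take a surjection $f:\omega_{m-1}\to\beta$ in $X$, cover the least preimages of the elements of $y$ by a countable $Y\in X$, and use $f[Y]$. So $X$ is covering, and Theorem \ref{thm_General} applies.
\end{proof}

\section{Open Problems}

The proof of Lemma \ref{lem_In} needs a single function $a$ which enumerates the generators of $E$ in order type $\gamma^{(\omega)}$. We do not see how to treat an extender of length $\gamma^{(\omega+1)}$.

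\begin{question}
Does $(\omega_3,\omega_2)\chang(\omega_2,\omega_1)$ imply that $0^\P$ exists? Does it imply that there is an inner model with a Woodin cardinal, as asked in \cite{AIM}?
\end{question}

\begin{question}
Can condition (2) be dropped from Theorem \ref{thm_Alephn} when $n\ge4$?
\end{question}

\begin{question}
Can Lemma \ref{lem_Capture} replace countable closure in the lower bounds of \cite{GM}? In particular, does $\operatorname{pp}(\aleph_\omega)>\aleph_{\omega+1}$ give an inner model with $o(\kappa)=\kappa^{++}$ when $2^{\aleph_0}>\aleph_\omega$? (Compare Question 8.6 of \cite{Mad}.)
\end{question}

\end{document}
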